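# On-demand antibunched photon pairs from a nondegenerate optical parametric oscillator with arbitrarily weak nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-pair blockade in a weakly pumped nondegenerate optical parametric oscillator requires a nonlinear coupling $g$ of at least the order of the cavity decay rates, and it yields few pairs. We show that for any $g>0$ the same three-mode cavity, driven only by coherent pulses, can prepare exactly one pair with probability tending to one and pair autocorrelation tending to zero. The pulses squeeze the three modes in a cycle that amplifies the coupling faster than the loss. Suppose that the decay rates are of order $\kappa$ and that the cavity may transiently hold a large number $N$ of photons in addition to its coherent field. Then the preparation error and the autocorrelation are at most of order $[\kappa/(g\sqrt N)]^{1-\delta}$ for every $\delta>0$. We also prove that no drives, however strong, bring the preparation error below the order $\kappa/(g\sqrt N)$. The exponent of the error is therefore optimal.

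---

Photon pairs are a basic resource for quantum communication, optical computing and tests of quantum mechanics [1]. An ideal source emits one pair on request and never two. Spontaneous parametric down-conversion falls short because the number of pairs is random. For one signal mode and one idler mode the distribution is thermal, so the single-pair probability is at most $1/4$, and double pairs are rare only when the source is dim.

Photon blockade removes the unwanted multiphoton events. Conventional blockade [2] uses an anharmonic spectrum and needs a nonlinearity that exceeds the loss. Unconventional blockade [3] uses interference and works at weak nonlinearity, but the light is then nearly Gaussian and is strongly antibunched only at small occupation [4]. Ren *et al.* [5] applied conventional blockade to pairs in a nondegenerate optical parametric oscillator (NOPO). With $g$ ten times the decay rate of the fundamental mode, they found a pair autocorrelation of about $0.02$ at a pair number far below one. Other pair sources add strong two-photon absorption [6] or a quantum emitter [7,8]. Recent proposals for bright and pure single-photon blockade also rely on emitters [9,10].

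Strong driving can compensate for a weak nonlinearity. In a Kerr cavity, a large displacement produces an enhanced cubic term and allows Fock states to be prepared [11,12]; Ref. [11] also discusses a $\chi^{(2)}$ realization. Squeezing enhances cubic interactions [13,14]. Alternating the squeezing axes, known as Hamiltonian amplification [15], enhances an interaction while keeping its form. That an enhanced nonlinearity can outgrow the enhanced loss is known for Kerr interactions [16,17]; see also Ref. [18] and, for levitated particles, Ref. [19]. Gaussian gates have been activated by driving a native cubic nonlinearity [20]. We build on these ideas to obtain a deterministic pair blockade in the bare NOPO, with no emitter, external squeezer, engineered reservoir or measurement. We then prove a matching limit for all driving protocols. To our knowledge, neither result has been obtained before.

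The system is the cavity of Ref. [5], with a fundamental mode $a$ and subharmonic modes $b$ and $c$, except that each mode may be driven. We write $a_j$ for these operators and $n_j=a_j^\dagger a_j$. The carrier frequencies of the $b$ and $c$ drives add up to that of the $a$ drive. In the rotating frame ($\hbar=1$),

$$
H=\sum_j\Delta_jn_j+gV+\sum_j\big[E_j(t)a_j^\dagger+E_j^*(t)a_j\big],\qquad V=ab^\dagger c^\dagger+a^\dagger bc, \tag{1}
$$

with piecewise continuous $E_j$. The cavity starts in the vacuum and obeys

$$
\dot\rho=-i[H,\rho]+\sum_j\kappa_j\mathcal D[a_j]\rho , \tag{2}
$$

where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. We set $K=\kappa_a+\kappa_b+\kappa_c$ and $\kappa=\min_j\kappa_j>0$.

The excitation number $Q=n_a+(n_b+n_c)/2$ commutes with $V$, and loss only lowers it. With $Z=1+Q$, the drive terms give $d\langle Z^m\rangle/dt\le C_m\sum_j|E_j|\langle Z^m\rangle^{1-1/(2m)}$. Hence

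$$
\langle Z^m\rangle^{1/(2m)}\le 1+C_m\int_0^t\sum_j|E_j|\,dt'. \tag{3}
$$

All moments are thus finite, which justifies the manipulations of unbounded operators below.

Following Ref. [5], we use the pair operator $D=bc$, the pair number $n_D=\langle D^\dagger D\rangle$ and the autocorrelation $g_D^{(2)}(0)=\langle D^{\dagger2}D^2\rangle/n_D^2$. For a weak continuous pump on $a$ alone, the result of Ref. [5] can be written, and bounded, as

$$
g_D^{(2)}(0)=4\left|1-\frac{g^2}{(\Delta_a'+\Delta')(\Delta'-g^2/\Delta_a')}\right|^{-2}\ge4\left[1+\frac{4g^2}{K(\kappa_b+\kappa_c)}\right]^{-2}. \tag{4}
$$

Here $\Delta_j'=\Delta_j-i\kappa_j/2$ and $\Delta'=\Delta_b'+\Delta_c'$, and the inequality follows from the imaginary parts of the two factors in the denominator. That scheme therefore gives no pair antibunching at any detuning when $4g^2\le K(\kappa_b+\kappa_c)$.

We consider instead a protocol of duration $T$. Its resource is a bound $N\ge1$ on the number of photons outside the coherent field,

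$$
\sum_j\big(\langle n_j\rangle-|\langle a_j\rangle|^2\big)\le N\qquad(0\le t\le T). \tag{5}
$$

The coherent amplitudes are unrestricted. In the Fock basis $|n_an_bn_c\rangle$, the preparation error is $\epsilon=1-\langle011|\rho(T)|011\rangle$. The relevant small parameter is $\eta=K/(g\sqrt N)$.

Our first result is the following. *For every $\delta\in(0,1)$ there is a constant $C_\delta$, depending only on $\delta$, such that whenever $N\ge C_\delta$ and $\eta\le1/C_\delta$, there are constant detunings and coherent drives that respect Eq. (5) and give, at time $T$,*

$$
\max\Big\{\epsilon,\ |n_D-1|,\ g_D^{(2)}(0),\ g_b^{(2)}(0),\ g_c^{(2)}(0)\Big\}\le C_\delta\,\eta^{1-\delta}. \tag{6}
$$

*The duration satisfies $KNT\le C_\delta\eta^{1-\delta}$.* There is no condition on $g/K$.

Our second result is a converse. *There is a numerical constant $c_0>0$ such that all detunings, drives and durations that respect Eq. (5) give*

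$$
\epsilon\ge c_0\Big(\frac{\kappa}{K}\Big)^2\frac{\kappa}{K+g\sqrt N}. \tag{7}
$$

For given $g$ and $\kappa_j$, the least possible error is therefore $N^{-1/2+o(1)}$ as $N\to\infty$.

We prove Eq. (6) first. Below, $C$ denotes constants that may change from line to line and may depend on the integer orders $k$ and $m$, but on no physical parameter.

To construct the protocol, we first let the oscillator squeeze itself. Choose smooth amplitudes $\alpha_j(t)$ that vanish at $t=0$ and $t=T$, with at most one of them nonzero at any time. Apply

$$
E_j=i\dot\alpha_j-(\Delta_j-i\kappa_j/2)\alpha_j+\delta_{ja}E_0(t), \tag{8}
$$

where $E_0$ is a pump pulse to be fixed later. After the shift $a_j\to a_j+\alpha_j$, Eqs. (1) and (2) keep their form, with $E_0$ as the only drive and with the extra term

$$
H_2=g\big(\alpha_ab^\dagger c^\dagger+\alpha_ba^\dagger c+\alpha_ca^\dagger b\big)+\text{H.c.}
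$$

Let $U(t)$ be the Gaussian unitary generated by $H_2$, and let $\tilde\rho$ be the shifted state in the interaction picture of $H_2$. Then $\tilde\rho$ obeys Eq. (2) with the single drive $E_0$ and with every $a_j$ replaced by $U^\dagger a_jU$. This transformation is exact. Both the nonlinearity and the loss stay on during the pulses.

A pulse of $\alpha_a$ generates $S_{bc}(u)=e^{u(b^\dagger c^\dagger-bc)}$. Pulses of $\alpha_c$ and $\alpha_b$ generate beam splitters of any angle and phase on $(a,b)$ and $(a,c)$. Every mode transformation $W\in SU(3)$ is a product of three $SU(2)$ rotations on these pairs (cf. Ref. [21]), and hence of at most nine such pulses.

For $i\ne j$ and signs $\sigma_i,\sigma_j$, choose $W$ to map $b^\dagger$ and $c^\dagger$ to the orthonormal modes $(\sqrt{\sigma_i}\,a_i^\dagger\pm \mathrm i\sqrt{\sigma_j}\,a_j^\dagger)/\sqrt2$. The phase of the third mode fixes the determinant. Then

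$$
WS_{bc}(u)W^\dagger=S_i(\sigma_iu)S_j(\sigma_ju),\qquad S_j(u)=e^{u(a_j^{\dagger2}-a_j^2)/2}. \tag{9}
$$

We make $U$ cycle through the four frames $U_\sigma=\prod_jS_j(\sigma_jr)$ with

$$
\sigma=(+,+,+),\quad(+,-,-),\quad(-,+,-),\quad(-,-,+).
$$

Any two frames differ in two signs, so one operation (9) with $u=2r$ switches between them. Three operations with $u=r/2$ connect a frame to the identity. Throughout these steps, $U$ is a product of passive transformations and one layer of single-mode squeezers of strength at most $r$. It therefore stretches no quadrature by more than $e^r$.

The protocol has two stages, of durations $T_1$ and $T_2$. Each stage is divided into $M$ cycles of four equal slots, one slot per frame. The switching pulses fill a fraction $1/M$ of each slot. Their areas are fixed, so $\alpha_j=O(M^2)$ and $\int|E_j|dt=O(M^3)$. Estimates in $M$ always refer to $M\to\infty$ with everything else fixed, and a finite $M$ is chosen last.

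In frame $\sigma$, the operator $a_j$ becomes $a_j\cosh r+\sigma_ja_j^\dagger\sinh r$. Over a cycle, each $\sigma_j$ and each product of two different signs averages to zero, while $\sigma_a\sigma_b\sigma_c=1$. The generator averaged over the four frames is thus

$$
\bar{\mathcal L}=-i[\bar H,\cdot\,]+\sum_j\kappa_j\big(\cosh^2\! r\,\mathcal D[a_j]+\sinh^2\! r\,\mathcal D[a_j^\dagger]\big), \tag{10}
$$

$$
\bar H=\cosh2r\sum_j\Delta_jn_j+GV+\mathcal Ea^\dagger+\mathcal E^*a, \tag{11}
$$

where $\mathcal E=E_0\cosh r$ and

$$
G=g(\cosh^3r+\sinh^3r)=\frac g4\,(e^{3r}+3e^{-r}).
$$

This is again a NOPO. Its ratio of dissipation to coupling is measured by $\gamma=Ke^{2r}/G\le4Ke^{-r}/g$, which is small at large $r$ for any $g$. We choose

$$
\Delta_a=\frac{xG}{\cosh2r},\qquad\Delta_b=\Delta_c=\frac{G}{2x\cosh2r}, \tag{12}
$$

with a fixed number $x>1$. At $r=0$ this reduces to the blockade condition $(\Delta_b+\Delta_c)\Delta_a=g^2$ of Ref. [5].

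To see how the blockade selects a single pair, we examine the dressed states. The undriven part of $\bar H$ is $GH_0$, where

$$
H_0=V+xn_a+\frac{n_b+n_c}{2x}.
$$

The Hamiltonian $\bar H$ preserves the sector $n_b=n_c$. In this sector the manifold $Q=n$ has the basis $|n-l,l,l\rangle$ with $0\le l\le n$. There $H_0$ is tridiagonal, with diagonal entries $x(n-l)+l/x$ and off-diagonal entries $(l+1)\sqrt{n-l}$. For $n=1$ the eigenvalues are $0$ and $x+1/x$, and the zero mode is

$$
|1\rangle=\frac{x|011\rangle-|100\rangle}{\sqrt{1+x^2}}.
$$

For $n\ge2$, the determinant is a Laurent polynomial in $x$ with integer coefficients. Only two terms of its expansion reach the power $x^{n-1}$: the product of the diagonal, and the term that uses only the last off-diagonal pair. They contribute $n\,n!$ and $-n^2n!$, so

$$
\det H_0\big|_{Q=n}=-n(n-1)\,n!\,x^{n-1}+\text{lower powers}. \tag{13}
$$

Each higher manifold is therefore resonant for only finitely many $x$, all of them algebraic. For definiteness we take $x=\sqrt\pi$. Then there is no multiphoton resonance of any order, and the kernel of $H_0$ in this sector is spanned by $|000\rangle$ and $|1\rangle$. Let $P$ project onto it.

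The first stage is a $\pi$ pulse from $|000\rangle$ to $|1\rangle$. We cancel its errors to an arbitrary order $k\ge1$, in the spirit of leakage-corrected qubit pulses [22,23]. Put $s=t/T_1$ and $h=1/(GT_1)\le1$, and consider

$$
ih\,\psi'=(H_0+hB)\psi,\qquad B=f(s)a^\dagger+f^*(s)a+w(s)Q+z(s), \tag{14}
$$

where $w$ and $z$ are real and the prime now denotes $d/ds$. Since $Q$ commutes with $H_0$, multiplying $\psi$ by $\exp[i\int_0^s(wQ+z)]$ turns Eq. (14) into the Schrödinger equation of $\bar H$, with $\mathcal E=T_1^{-1}f\exp(i\int_0^sw)$. Because $\langle1|a^\dagger|000\rangle\ne0$, every Hermitian $2\times2$ matrix equals $PBP$ for exactly one choice of $(f,w,z)$.

Let $\theta(s)$ rise smoothly from $0$ to $\pi/2$ and be constant near both ends. Set $\xi=\cos\theta|000\rangle+\sin\theta|1\rangle$. We seek

$$
B=\sum_{m=0}^{k-1}h^mB_m,\qquad\psi=\sum_{m=0}^kh^m\psi_m,\qquad\psi_m=\lambda_m\xi+\psi_m^\perp,
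$$

with $\psi_0=\xi$, real $\lambda_m$ and $P\psi_m^\perp=0$. Order $h^{m+1}$ of Eq. (14) reads

$$
H_0\psi_{m+1}^\perp=i\psi_m'-\sum_{l=0}^mB_l\psi_{m-l}. \tag{15}
$$

This determines $\psi_{m+1}^\perp$ provided that $P$ annihilates the right side. For $m=0$, the condition is met by $f_0=-i\sqrt{1+x^2}\,\theta'$ and $w_0=z_0=0$. For $1\le m<k$ it becomes

$$
i\lambda_m'\xi-PB_m\xi=v_m,\qquad v_m=PB_0\psi_m^\perp+\sum_{l=1}^{m-1}PB_l\psi_{m-l}, \tag{16}
$$

where $v_m$ is already known. Take $\lambda_m'=\operatorname{Im}\langle\xi|v_m\rangle$ with $\lambda_m(0)=0$. The vector $y=i\lambda_m'\xi-v_m$ then has a real overlap with $\xi$, and

$$
PB_mP=|y\rangle\langle\xi|+|\xi\rangle\langle y|-\langle\xi|y\rangle\,|\xi\rangle\langle\xi|
$$

solves Eq. (16). Finally, set $\lambda_k=0$.

By induction, all these functions are smooth and independent of $h$, and $\psi_m$ is supported on $Q\le m+1$. Also, $B_m$, $\psi_m^\perp$ and $\lambda_m'$ vanish near both ends. The residual of Eq. (14) is of order $h^{k+1}$. Returning to the time $t$, we have a vector $\psi(t)$ with $\psi(0)=|000\rangle$, $\psi(T_1)\propto|1\rangle$ and

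$$
\int_0^{T_1}\|i\dot\psi-\bar H\psi\|\,dt\le Ch^k,\qquad\int_0^{T_1}|\mathcal E|\,dt\le C. \tag{17}
$$

In particular, $\|\psi\|$ differs from one by at most $Ch^k$.

The second stage converts $|1\rangle$ into the bare pair, with $\mathcal E=0$. Between the stages we undo the squeezing and apply the $SU(3)$ transformation

$$
R=e^{i\varphi(n_a-n_b)/2},\qquad\cos\varphi=\frac{x^2-1}{2x^2}.
$$

This gives $|\langle1|R|1\rangle|^2=x^2/(1+x^2)=|\langle1|011\rangle|^2$. Thus $R|1\rangle$ and $|011\rangle$ have the same weights on the two dressed states. Evolution under $GH_0$ aligns their relative phase after a time $T_2\le2\pi/[G(x+1/x)]\le\pi/G$.

In this stage the frames are $U_\sigma R$, so $\bar H$ is replaced by $GR^\dagger H_0R$ and the averaged dissipator is unchanged. We continue $\psi(t)$ by exact evolution under this Hamiltonian. At $T=T_1+T_2$ the squeezing has been undone again, so $U(T)=R$ and $\psi(T)\propto|011\rangle$. The states $\rho(T)$ and $\tilde\rho(T)$ have the same Fock populations.

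We now bound the error in the full master equation. The averaging is controlled by an integration by parts, as in Ref. [24]. Let $\mathcal L(t)$ be the exact generator for $\tilde\rho$. Both $\mathcal L$ and $\bar{\mathcal L}$ are combinations of finitely many maps $\rho\mapsto A\rho A'$, where $A$ and $A'$ are monomials of total degree at most three. Their coefficients are bounded uniformly in $M$. Since $\mathcal E$ is smooth and the pulses are short, the coefficients of $\mathcal L-\bar{\mathcal L}$ integrate to $O(M^{-2})$ over each cycle. Hence

$$
\mathcal J(t)=\int_0^t(\mathcal L-\bar{\mathcal L})\,dt'
$$

has coefficients $O(1/M)$. For $\omega=|\psi\rangle\langle\psi|$ we have the identity

$$
(\partial_t-\mathcal L)(\omega+\mathcal J\omega)=\dot\omega-\bar{\mathcal L}\omega+\mathcal J\dot\omega-\mathcal L\mathcal J\omega. \tag{18}
$$

The operator $\omega$ is supported on $Q\le k+1$. The last two terms therefore have trace norm $O(1/M)$, and the dissipative part of $\bar{\mathcal L}\omega$ has trace norm at most $CKe^{2r}$. The exact evolution contracts the trace norm, so integrating Eq. (18) and using Eq. (17) gives

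$$
\epsilon\le C\big(h^k+Ke^{2r}T\big)+O(1/M).
$$

Assume $\gamma\le1$ and choose $h=\gamma^{1/(k+1)}$. For large $M$,

$$
Ke^{2r}T\le\gamma/h+\pi\gamma\le5\gamma^{k/(k+1)},\qquad\epsilon\le C\gamma^{k/(k+1)}. \tag{19}
$$

We next turn to the correlation functions. A small $\epsilon$ does not by itself imply antibunching, because rare events with many photons could dominate $\langle D^{\dagger2}D^2\rangle$. To exclude this, define $\Lambda_m=[\min(Z,L)]^m$ with $L=M^{1/4}$. Raising $Z$ by at most one changes $\Lambda_m$ by at most $C\Lambda_m/Z$. Since $H_0$ commutes with $Z$, Eqs. (10) and (11) give the operator inequality

$$
\bar{\mathcal L}^\dagger\Lambda_m\le C\big(|\mathcal E|+Ke^{2r}\big)\Lambda_m. \tag{20}
$$

For expectations in the exact state $\tilde\rho$,

$$
\frac{d}{dt}\langle\Lambda_m-\mathcal J^\dagger\Lambda_m\rangle=\langle\bar{\mathcal L}^\dagger\Lambda_m-\mathcal L^\dagger\mathcal J^\dagger\Lambda_m\rangle. \tag{21}
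$$

The map $\mathcal J^\dagger$ annihilates constants, so $\mathcal J^\dagger\Lambda_m$ and $\mathcal L^\dagger\mathcal J^\dagger\Lambda_m$ are supported on $Z\le L+6$. Each is a finite sum of terms $A\Lambda_mA'$, with monomials of total degree at most six and coefficients $O(1/M)$. The monomials shift $Z$ by a bounded amount, which changes $\Lambda_m$ by a bounded factor. Both operators therefore lie between $\pm O(L^3/M)\Lambda_m$, and $L^3/M\to0$.

Gronwall's inequality, together with Eqs. (17) and (19), now gives $\langle\Lambda_m\rangle\le C$ on $[0,T]$ for each $m$ and all large $M$. In particular, the probability that $Z>L$ is $O(M^{-m'/4})$ for every $m'$.

Equation (3) gives the crude bound $\langle Z^{2m}\rangle=O(M^{12m})$ in the state $\rho$. The same bound holds in $\tilde\rho$, since the shifts are $O(M^2)$ and the squeezing is bounded. By the Cauchy–Schwarz inequality, the region $Z>L$ contributes $O(M^{6m-m'/8})$ to $\langle Z^m\rangle$. This tends to zero for $m'>48m$. Thus, for large $M$,

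$$
\operatorname{Tr}[Z^m\tilde\rho(t)]\le C\qquad(0\le t\le T), \tag{22}
$$

with $C$ independent of $r$, $g$ and $\kappa_j$.

The left side of Eq. (5) is at most

$$
\sum_j\langle(a_j-\alpha_j)^\dagger(a_j-\alpha_j)\rangle\le2e^{2r}\operatorname{Tr}(Z\tilde\rho)\le C_*e^{2r},
$$

where $C_*$ depends only on $k$. We therefore set $e^{2r}=N/C_*$, which gives $\gamma\le4\sqrt{C_*}\,\eta$. The hypotheses on $N$ and $\eta$ ensure $r\ge0$ and $\gamma\le1$.

Let $Y$ be any of $D^\dagger D$, $D^{\dagger2}D^2$, $n_j$ and $n_j(n_j-1)$. Each is diagonal in the Fock basis and bounded by $CZ^4$. Hölder's inequality gives

$$
\big|\langle Y\rangle-\langle011|Y|011\rangle\big|\le C\langle Z^{4m}\rangle^{1/m}\epsilon^{1-1/m}\le C\epsilon^{1-1/m}. \tag{23}
$$

Choose $k$ and $m$ with $(1-1/m)\,k/(k+1)\ge1-\delta$. For small $\eta$, the means $n_D$, $\langle n_b\rangle$ and $\langle n_c\rangle$ exceed $1/2$. Equations (19) and (23) then prove Eq. (6) and the bound on $T$.

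We now prove that this dependence on the coupling and the decay rates cannot be improved. The idea is that near the target, the state gains fidelity only by losing purity. Let $\chi=U|011\rangle$, where $U$ is now any Gaussian unitary, displacements included. Define

$$
d_j=a_j-\langle\chi|a_j|\chi\rangle,\qquad\nu_j=\|d_j\chi\|^2,\qquad\nu=\sum_j\nu_j .
$$

Write $U^\dagger d_jU=\sum_l(A_{jl}a_l+\tilde A_{jl}a_l^\dagger)$ and $\beta_l=\sum_j|\tilde A_{jl}|^2$. The commutation relations give $\sum_j|A_{jl}|^2=1+\beta_l$, so $\nu=2+\beta_a+3\beta_b+3\beta_c$. Hence $\nu\ge2$, and the squared moduli of all coefficients sum to at most $2\nu$. For any $m\le3$ operators $\ell_i$ among the $d_j$ and $d_j^\dagger$, it follows that

$$
\|\ell_1\cdots\ell_m\chi\|\le C\nu^{m/2}. \tag{24}
$$

By Eq. (2), the purity $\mathcal P=\operatorname{Tr}\rho^2$ obeys the known identity (cf. Ref. [25])

$$
\dot{\mathcal P}=\sum_j\kappa_j\big(\mathcal P-\|[a_j,\rho]\|_2^2\big), \tag{25}
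$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Put $\Pi=|\chi\rangle\langle\chi|$ and $q=1-\langle\chi|\rho|\chi\rangle$, so that $\|\rho-\Pi\|_1\le2\sqrt q$. Expand the squared norm about $\Pi$ and drop the nonnegative term quadratic in $\rho-\Pi$. With Eq. (24), this gives

$$
\begin{aligned}
\|[a_j,\rho]\|_2^2&\ge\|[d_j,\Pi]\|_2^2-2\,\big\|[d_j^\dagger,[d_j,\Pi]]\big\|\,\|\rho-\Pi\|_1\\
&\ge2\nu_j+1-C\nu\sqrt q .
\end{aligned}
$$

Therefore $\dot{\mathcal P}\le-2\kappa\nu+CK\nu\sqrt q$. Set $q_0=c_1(\kappa/K)^2$, with a numerical constant $c_1$ small enough that $\sqrt{2q_0}\le1/24$ and

$$
\dot{\mathcal P}\le-\kappa\nu\qquad\text{whenever }q\le2q_0. \tag{26}
$$

In the same region, $\nu$ is limited by $N$. Let $X$ be one of the six quadratures $(a_j+a_j^\dagger)/\sqrt2$ and $i(a_j^\dagger-a_j)/\sqrt2$, minus any real constant. In the state $\chi$, it is distributed as a constant plus a weighted sum of three independent Fock-state quadratures. These are symmetric, with kurtosis $3$ for the vacuum and $5/3$ for one photon. Hence $\langle X^4\rangle_\chi\le3\langle X^2\rangle_\chi^2$.

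By the Paley–Zygmund inequality, the event $X^2\ge\langle X^2\rangle_\chi/2$ has probability at least $1/12$ in $\chi$. In $\rho$, its probability is at least $1/12-\sqrt q\ge1/24$. Thus

$$
\langle X^2\rangle_\chi\le48\langle X^2\rangle_\rho. \tag{27}
$$

Centering the quadratures on their means in $\rho$ and summing gives $2\nu+3\le48(2N+3)$, so $\nu\le120N$. Without centering, Eqs. (27) and (3) bound the energy of $\chi$. The unitaries $U$ that reach $q\le2q_0$ at some time in $[0,T]$ therefore lie in a compact set.

Define the continuous function

$$
p(t)=\sup_\chi\langle\chi|\rho(t)|\chi\rangle .
$$

The right side of Eq. (25) vanishes in the vacuum, so Eq. (26) forces $p(0)\le1-2q_0$. If $\epsilon\ge q_0/2$, Eq. (7) already holds for $c_0\le c_1/2$. Otherwise $p(T)>1-q_0/2$, and there is a last time $t_0$ with $p(t_0)=1-q_0$.

On $[t_0,T]$, $p$ is a maximum over a compact family of uniformly Lipschitz functions. It is therefore Lipschitz, and at almost every time $\dot p=\langle\chi|\dot\rho|\chi\rangle$ for a maximizing $\chi$. A Hamiltonian of degree at most two contributes nothing to this derivative, because it moves $\chi$ within the family over which the overlap is already maximal.

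Now rewrite Eq. (2) in terms of the $d_j$. The drives, the detunings and all terms produced by the shift, including those from the dissipators, are Hamiltonians of degree at most two. Only $g(d_ad_b^\dagger d_c^\dagger+\text{H.c.})$ and $\kappa_j\mathcal D[d_j]$ remain. Equations (24) and (26), with $\nu\le120N$, give

$$
\dot p\le C\big(g\nu^{3/2}+K\nu\big)\le-C\,\frac{g\sqrt N+K}{\kappa}\,\dot{\mathcal P}. \tag{28}
$$

Integrate from $t_0$ to $T$. The left side gives at least $q_0/2$. The purity drops by at most $2\epsilon$, since $\mathcal P(T)\ge(1-\epsilon)^2$. Hence $q_0\le C\epsilon\,(g\sqrt N+K)/\kappa$, which is Eq. (7).

This proof also covers time-dependent detunings and any additional quadratic Hamiltonian, so external squeezing Hamiltonians would not improve the exponent. Equation (7) shows further that large coherent amplitudes at bounded $N$ cannot make the error vanish in the NOPO, unlike in a Kerr cavity [11]. Finally, by Eq. (26), no steady state with finite moments has an error below $2q_0$, whatever the value of $g$. At fixed ratios of the decay rates, an arbitrarily small error thus requires transient operation.

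It remains to release the pair. During the protocol, the output consists of a known coherent field, which must be gated or canceled, and on average at most $KNT\le C_\delta\eta^{1-\delta}$ other photons. After time $T$ the drives are off and the pair leaks out, unless it is converted back and lost from mode $a$.

To bound this loss, let $I_a$ and $I_D$ be the time-integrated populations of $|100\rangle$ and $|011\rangle$, starting from $|011\rangle$. Put $\Omega=\Delta_a-\Delta_b-\Delta_c$. Integrating the equations for the population of $|100\rangle$ and for its coherence with $|011\rangle$ gives the loss probability

$$
\kappa_aI_a=\frac{g^2K\,(I_D-I_a)}{\Omega^2+K^2/4}\le\frac{CK}{(\kappa_b+\kappa_c)N}. \tag{29}
$$

Here we used $I_D\le1/(\kappa_b+\kappa_c)$ and Eq. (12). Up to the usual escape efficiencies, the emitted light therefore also tends to exactly one pair.

These results are asymptotic statements about the model (1), and we have not optimized the constants or the number of cycles. The resources are large at very weak coupling. For $g/K=10^{-2}$, the condition $\eta\ll1$ means $N\gg10^4$, or transient intracavity squeezing of roughly 40 dB or more. Equation (7) shows that the growth $N\propto(K/g)^2$ cannot be avoided at small fixed error. The pulses must also be accurate, and slow enough for the three-mode description to hold. The lower bound concerns the three-mode state $|011\rangle$. Whether a better exponent is possible when mode $a$ may be left in a mixed state remains open.

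In conclusion, strong coupling is not necessary for photon-pair blockade in a NOPO. Coherent pulses alone turn the oscillator into a strongly coupled copy of itself, in which a shaped pump pulse prepares one pair. For every nonzero $g$, the limits $n_D\to1$ and $g_D^{(2)}(0)\to0$ are reached together. The requirement $g\gg\kappa$ is replaced by $g\sqrt N\gg\kappa$, and the preparation error decreases with $N$ with the best possible exponent.

---

[1] J.-W. Pan *et al.*, Rev. Mod. Phys. **84**, 777 (2012).

[2] A. Imamoğlu, H. Schmidt, G. Woods, and M. Deutsch, Phys. Rev. Lett. **79**, 1467 (1997).

[3] T. C. H. Liew and V. Savona, Phys. Rev. Lett. **104**, 183601 (2010).

[4] M.-A. Lemonde, N. Didier, and A. A. Clerk, Phys. Rev. A **90**, 063824 (2014).

[5] Y. Ren, S. Duan, W. Xie, Y. Shao, and Z. Duan, arXiv:2012.00383.

[6] Y.-P. Huang and P. Kumar, arXiv:1111.7018.

[7] Y. Chang, A. González-Tudela, C. Sánchez-Muñoz, C. Navarrete-Benlloch, and T. Shi, arXiv:1510.07307.

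[8] Z. Peng and Y. Deng, arXiv:2204.07368.

[9] Z.-G. Lu and X.-Y. Lü, arXiv:2604.02314.

[10] S. Zhao and P.-B. Li, arXiv:2605.21942.

[11] A. Lingenfelter, D. Roberts, and A. A. Clerk, Sci. Adv. **7**, eabj1916 (2021).

[12] M. Yuan, A. Seif, A. Lingenfelter, D. I. Schuster, A. A. Clerk, and L. Jiang, arXiv:2312.15783.

[13] X.-Y. Lü *et al.*, Phys. Rev. Lett. **114**, 093602 (2015).

[14] R. Yanagimoto *et al.*, PRX Quantum **4**, 010333 (2023).

[15] C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz, Quantum **4**, 271 (2020).

[16] R. Yanagimoto *et al.*, Phys. Rev. Lett. **124**, 240503 (2020).

[17] A. Tiwari, D. Burgarth, L. Fan, S. Guha, and C. Arenz, "Loss tolerant cross-Kerr enhancement via modulated squeezing," preprint (2024).

[18] A. Tiwari, C. Cormick, and C. Arenz, arXiv:2602.16655.

[19] P. T. Grochowski and O. Romero-Isart, arXiv:2606.10042.

[20] A. M. Eriksson *et al.*, arXiv:2308.15320.

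[21] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

[22] F. Motzoi, J. M. Gambetta, P. Rebentrost, and F. K. Wilhelm, Phys. Rev. Lett. **103**, 110501 (2009).

[23] H. Ribeiro, A. Baksic, and A. A. Clerk, Phys. Rev. X **7**, 011021 (2017).

[24] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

[25] C.-W. Lee and H. Jeong, Phys. Rev. Lett. **106**, 220401 (2011).
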